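# The embedding dimension of large products of polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a finite list of compact polyhedra, and let $P$ be a product of $N$ of them, with repetitions allowed. We determine the least $d$ such that $P$ embeds into $\mathbb R^d$, up to an error $o(N)$. There is no restriction on the polyhedra or on the codimension. The answer is given by Wu's obstructions in the $p$-fold deleted products, for all primes $p$, with cohomology replaced by complex cobordism. For instance, for $(\mathbb RP^n)^N$ with $2^{t-1}\le n<2^t$ it is $(2^t-1)N+o(N)$. The proof reduces embeddability to a desuspension problem and shows that this problem becomes stable on passing to high powers.

**Introduction.** This paper solves the Menger problem asymptotically for arbitrary polyhedra. For a compact polyhedron $K$, let $e(K)$ be the least $d$ such that $K$ has a piecewise linear embedding into $\mathbb R^d$. Menger [Men29] asked about $e$ for powers of nonplanar graphs, and Dranishnikov asked about all products of graphs. Ummel [Um78] treated two Kuratowski graphs, and M. Skopenkov [Sk03] found the exact value for every product of graphs.

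For general polyhedra the answer involves the following numbers. For a prime $p$, let $\widetilde K_p$ be $K^p$ with the diagonal $\{(x,\dots,x)\}$ removed. The cyclic group $C_p$ acts on it freely. Let $z\in MU^2(\widetilde K_p/C_p)$ be the complex cobordism Euler class of the associated complex line bundle. Put
$$h_p(K)=\max\{j: z^j\ne0\},\qquad W(K)=\sup_p\frac{2h_p(K)}{p-1}.$$
All polyhedra below are compact and have more than one point.

**Theorem 1.** *For any polyhedra $K_1,\dots,K_s$ and any $\varepsilon>0$ there is $N_0$ such that every product $P$ of $N\ge N_0$ factors taken from this list satisfies*
$$W(P)\le e(P)\le W(P)+\varepsilon N.$$
*The same holds for joins in place of products.*

The left inequality holds for topological embeddings too, so the theorem is true in both categories.

A polyhedron *quasi-embeds* into $\mathbb R^d$ if it has maps to $\mathbb R^d$ with point preimages of arbitrarily small diameter. This does not imply embeddability [SSS98].

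**Corollary.** *(a) If $K$ quasi-embeds into $\mathbb R^d$, then $e(K^N)\le dN+o(N)$.*

*(b) If $2^{t-1}\le n<2^t$, then $e((\mathbb RP^n)^N)=(2^t-1)N+o(N)$.*

The obstructions in the ordinary cohomology of $\widetilde K_p/C_p$ go back to van Kampen and Wu [Wu65]. Euler classes in cobordism were applied to immersions of projective spaces by Astey [As80]. Weber [We67] proved that the equivariant homotopy type of $\widetilde K_2$ decides embeddability in the metastable range $2d\ge3\dim K+3$. Outside that range his criterion fails [SSS98], and embeddability is NP-hard for $d\ge4$ [MTW11]. Products of manifolds of small dimension are treated in [ARS01]. Parsa [Pa22] and Melikhov [Me22] studied when a product or a join embeds in twice its dimension.

Theorem 1 also covers the whole region below the metastable range. Examples 1 and 2 show that neither the odd primes nor cobordism can be dropped from it.

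The main step is the following statement about the $N$-fold join $K^{*N}$.

**Lemma 1.** *For every polyhedron $K$ we have $e(K^{*N})\le (W(K)+4)N+o(N)$.*

To prove it, we collect the stable homotopy types that the complements of all links must have into one diagram of spectra. If this diagram comes from a diagram of spaces, then surgery produces an embedding; this part follows Browder's approach to manifolds [Br66]. We desuspend high powers of the diagram using the nilpotence theorem and the Goodwillie tower. The relation of desuspension to Tate diagonals is known from [Kl05, He21]. The telescope used in the last step is modelled on Gray's argument for co-H-spaces [Gr11].

Our proof gives no explicit bound for the error. Two questions remain: is the error bounded for a fixed list, and is $\lim e(K^N)/N$ always rational?

**The lower bound, the corollary, and two examples.** Let $\rho=\{x\in\mathbb R^p:\sum x_i=0\}$ be the reduced regular representation of $C_p$. Write $S(V)$ for the unit sphere of a representation $V$, and $S^V$ for its one-point compactification.

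*Proof of the lower bound in Theorem 1.* A topological embedding $P\to\mathbb R^d$ gives an equivariant map $\widetilde P_p\to S(d\rho)$. The space $S(d\rho)/C_p$ has dimension $d(p-1)-1$. Hence $2h_p(P)<d(p-1)$, and $W(P)\le d$. ∎

The deleted product of an $n$-ball is equivalent to $S(n\rho)$. So $2h_p(K)\ge(p-1)\dim K-2$, and therefore
$$W(K)\ge\dim K.\tag{1}$$

*Proof of the upper bound in Theorem 1 modulo Lemma 1.* For $\mathbf n=(n_1,\dots,n_s)$ let $P(\mathbf n)=\prod K_i^{n_i}$ and $e(\mathbf n)=e(P(\mathbf n))$. This function is monotone and subadditive. So $\bar e(\mathbf n)=\lim_L e(L\mathbf n)/L$ exists, and it is monotone and homogeneous. A product embeds into the join of its factors, so Lemma 1 gives $\bar e(\mathbf n)\le W(P(\mathbf n))+4$.

Let $N=\sum n_i$ and $L=\lceil\varepsilon N\rceil$. Write $\mathbf n=L\mathbf m+\mathbf r$ with $0\le r_i<L$. Since $\sum m_i\le1/\varepsilon$, only finitely many vectors $\mathbf m$ occur. Thus $e(L\mathbf m)\le L\bar e(\mathbf m)+L$ for all of them once $N$ is large. With $C=1+\sum e(K_i)$ we obtain
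$$e(\mathbf n)\le\bar e(L\mathbf m)+CL\le W(P(\mathbf n))+4+CL.$$
As $\varepsilon$ is arbitrary, this proves the bound. For joins the argument is the same, applied to the subadditive function $e+1$. ∎

*Proof of the Corollary.* (a) The power $P=K^N$ quasi-embeds into $\mathbb R^{dN}$. The space $\widetilde P_p$ retracts equivariantly onto a compact subset. A map with sufficiently small point preimages sends no tuple of this subset to the diagonal. Hence $W(P)\le dN$, as in the proof of the lower bound.

(b) The dual Stiefel–Whitney class of $\mathbb RP^n$ in degree $2^t-1-n$ is nonzero. Its external powers give the classical bound $e((\mathbb RP^n)^N)\ge(2^t-1)N$. For the upper bound we may assume $n=2^t-1$.

Let $p$ be odd. The manifold $(\mathbb RP^n)^N$ has a cover of degree prime to $p$ by $(S^n)^N\subset\mathbb R^{nN+1}$. The induced cover of its deleted product lies in the deleted product of $(S^n)^N$. Since $z$ has $p$-power order, the transfer gives $2h_p/(p-1)<nN+1$.

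Now let $p=2$ and $P=(\mathbb RP^n)^M$ with $M$ even. Put $R=MU^*(P\times BC_2)$. Let $\lambda_i$ be the tautological line bundles and $x_i=c_1(\lambda_i\otimes\mathbb C)$. Then $x_i^{2^{t-1}}=0$, and $2^cx_i=0$ for some $c$ depending only on $n$.

The normal bundle of the diagonal is $TP\otimes\rho$. We have $TP\oplus\mathbb R^M=\bigoplus2^t\lambda_i$, so this bundle is stably complex. Its Euler class in $R[1/z]$ is
$$z^{-M/2}\prod_i(x_i+_Fz)^{2^{t-1}}=z^{nM/2}\prod_i(1+y_i),\qquad y_i\in 2x_iz^{-2^{t-1}}R,$$
where $+_F$ is the formal group law. Any product of $c$ of the $y_i$ is zero. So for $j=nM/2+c2^{t-1}$ the class $z^j$ equals, in $R[1/z]$, the Euler class times an element of $R$.

By the Thom isomorphism and localization, there is a Borel class $u$ on $P\times P$, supported on the diagonal, with $z^{c'}(u-z^j)=0$ for some $c'$. Then $z^{c'+jL}=z^{c'}u^{\times L}$ is supported on the diagonal of $P^L\times P^L$. Hence $h_2(P^L)<jL+c'$.

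Theorem 1 now gives $\lim e((\mathbb RP^n)^N)/N\le n+c2^t/M$. It remains to let $M\to\infty$. ∎

The examples use the following observation. Suppose $P$ is a closed smooth manifold and $z^j=0$ on $\widetilde P_p/C_p$. Then on $P\times BC_p$ the class $z^j$ is a multiple of the Euler class of $TP\otimes\rho$, in any complex oriented theory which orients this bundle.

**Example 1.** Odd primes are needed. Let $P=(S^7/C_3)^N$, a power of the standard lens space. The transfer argument above gives $2h_2(P)<7N+1$. For $p=3$ the Euler class modulo $3$ is $\prod_i(z^7-x_i^2z^5)$, where $x_i$ generates $H^2$ of the $i$-th factor. It divides $z^j$ only for $j\ge9N$. Thus $W(P)\ge9N-1$.

**Example 2.** Cohomology modulo $p$ is not enough. Let $P=(\mathbb CP^7)^N$. Its Stiefel–Whitney classes are trivial, so Wu's classes modulo $2$ give only the bound $14N+O(1)$. For odd $p$ they give at most $21N$, because $\dim\widetilde P_p=14Np$.

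Now take $p=2$, pass to $K$-theory, and evaluate at the generator of $C_2$. Then $z$ becomes $2$, and the Euler class becomes $\prod_i\frac12(2+y_i)^8$ with $y_i^8=0$. The coefficient of $y^7$ in $2(2+y)^{-8}$ is $-429/2^{11}$. So the Euler class divides $2^j$ only for $j\ge11N$, and $W(P)\ge22N-2$.

**Proof of Lemma 1 modulo three lemmas.** A *diagram* is a contravariant functor from a finite poset to spectra or to pointed spaces. Maps of diagrams are taken in the homotopy coherent sense, and functors are applied objectwise. The external smash product $T\boxtimes T'$ is a diagram on the product of the posets. A diagram of spectra has *type $(k,d)$*, where $1\le k\le d$, if

- its values have no homotopy below degree $k$; and
- it is built from finitely many cells, that is, free diagrams on spheres, of dimension at most $d$.

Let $K$ be a simplicial complex with vertex set $V$. We count $\varnothing$ as a face, and $|\sigma|$ is the number of vertices of a face $\sigma$. Let $OK\subset\mathbb R^V_{\ge0}$ be the set of vectors whose support is a face. Put
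$$U_\sigma=\{x\in OK: x_v>0\text{ for all }v\in\sigma\},\qquad T^m(K)_\sigma=\Sigma^mD(U_\sigma^+).$$
Here $+$ denotes the one-point compactification and $D$ the Spanier–Whitehead dual. For $\sigma\subset\tau$ there is a collapse map $U_\sigma^+\to U_\tau^+$, so $T^m(K)$ is a diagram on the face poset. If $K\subset S^m$, then $T^m(K)_\sigma$ is the stable type of the complement of the link of $\sigma$ in $S^{m-|\sigma|}$.

Since $O(K*L)=OK\times OL$, we have
$$\Sigma^jT^m(K)^{\boxtimes N}=T^{mN+j}(K^{*N}).\tag{2}$$
The complement of $\bigcup_{\tau\supsetneq\sigma}U_\tau$ in $U_\sigma$ is an open cell of dimension $|\sigma|$. By the Mayer–Vietoris property,
$$\operatorname{cofibre}\Big(\operatorname*{hocolim}_{\tau\supsetneq\sigma}T^m(K)_\tau\to T^m(K)_\sigma\Big)\simeq S^{m-|\sigma|}.\tag{3}$$
So the diagram has one cell for each face. The incidence number of the cells for $\sigma$ and $\sigma\cup\{v\}$ is $\pm1$, as it is in $OK$. If $m\ge\dim K+2$, the diagram has type $(m-\dim K-1,\,m)$.

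A *$p$-diagonal* of a diagram $T$ is a map of diagrams of genuine $C_p$-spectra $T\to T^{\wedge p}$ which induces the identity on geometric fixed points. Here the source has trivial action and the target is the norm [HHR16]. Every diagram $\Sigma^\infty Y$ has one, given by the diagonal of $Y$. External products of $p$-diagonals are $p$-diagonals. In particular, a $p$-diagonal of $T$ gives one of $\Sigma T$.

**Lemma 2.** *Let $m\ge\dim K+6$. If $T^m(K)\simeq\Sigma^\infty Z$ for a diagram $Z$ of simply connected pointed spaces, then $K$ embeds piecewise linearly into $S^m$.*

**Lemma 3.** *Let $m>W(K)+2$ be even, let $p$ be a prime, and let $\varepsilon>0$. Then $\Sigma^{\lfloor\varepsilon N\rfloor}T^m(K)^{\boxtimes N}$ has a $p$-diagonal for all large $N$.*

**Lemma 4.** *Let $T$ be a diagram of type $(k,d)$ with a $p$-diagonal for every prime $p\le d/k$, and let $\varepsilon>0$. Then there are arbitrarily large $N$ such that, for some $0\le j\le\varepsilon N$, we have $\Sigma^jT^{\boxtimes N}\simeq\Sigma^\infty Z$ with $Z$ a diagram of simply connected pointed spaces.*

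*Proof of Lemma 1 modulo Lemmas 2–4.* Triangulate $K$ and take the even number $m$ with $W(K)+2<m\le W(K)+4$. By (1), the diagram $T^m(K)$ has type $(1,m)$.

By Lemma 3 there are $N_1$ and $j_1\le\varepsilon N_1$ such that $T=\Sigma^{j_1}T^m(K)^{\boxtimes N_1}$ has $p$-diagonals for all $p\le m$. It has type $(N_1+j_1,\,mN_1+j_1)$, so Lemma 4 applies to it. By (2), we obtain arbitrarily large $N$ and numbers $m'$ with $mN\le m'\le(m+2\varepsilon)N$ such that $T^{m'}(K^{*N})$ comes from a diagram of simply connected pointed spaces.

Since $m'-\dim K^{*N}>N$, Lemma 2 gives $e(K^{*N})\le(m+2\varepsilon)N$ for those $N$ which are at least $6$. The sequence $e(K^{*N})+1$ is subadditive. So $e(K^{*N})/N$ has a limit, and this limit is at most $m$. ∎

**Three standard tools.**

**(A) Nilpotence.** We use the following quantitative form of the nilpotence theorem [DHS88]. It is due to Hopkins and Smith; see [Ma18, Bu22].

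*For every prime $p$ and every $\delta>0$ the following holds for all large $l$. If $X$ is a connective $p$-local spectrum and $i\le l$, then every element of $\pi_iX$ of $MU$-Adams filtration at least $\delta l$ is zero.*

A composition of $j$ maps, each of which is null after smashing with $MU$, has filtration at least $j$.

**(B) The Goodwillie tower** [Go03, Ku04]. Let $P_r$ be the $r$-excisive approximation of the functor $\Sigma^\infty\Omega^\infty$ on spectra. Then $P_1X=X$, and the fibre of $P_rX\to P_{r-1}X$ is $(X^{\wedge r})_{h\Sigma_r}$. If $X$ has no homotopy below degree $k\ge1$, then the fibre of $\Sigma^\infty\Omega^\infty X\to P_rX$ has none below degree $(r+1)k$.

The diagonal of $\Omega^\infty X$ followed by the counit is a map $\Sigma^\infty\Omega^\infty X\to(X^{\wedge r})^{h\Sigma_r}$. It induces an equivalence of the $r$-th multilinearized cross-effects. Its target is $r$-excisive and has the Tate construction as its $(r-1)$-excisive approximation. This gives the homotopy pullback square
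$$\begin{array}{ccc}P_rX&\longrightarrow&(X^{\wedge r})^{h\Sigma_r}\\ \downarrow&&\downarrow\\ P_{r-1}X&\longrightarrow&(X^{\wedge r})^{t\Sigma_r}.\end{array}\tag{4}$$

The pairing $\Omega^\infty X\wedge\Omega^\infty X'\to\Omega^\infty(X\wedge X')$ induces pairings $P_rX\wedge P_rX'\to P_r(X\wedge X')$. The right arrow of (4) is a map of lax symmetric monoidal functors [NS18]. The bottom arrow also respects the pairings. Indeed, the two maps to be compared have a target which is $(r-1)$-excisive in each variable, and they agree on $\Sigma^\infty\Omega^\infty X\wedge\Sigma^\infty\Omega^\infty X'$.

An *$r$-section* of a diagram $T$ is a homotopy section of $P_rT\to T$. External products of $r$-sections are $r$-sections. A diagram $\Sigma^\infty Y$ has a canonical $r$-section for each $r$. The top arrow of (4) takes it to the $r$-fold diagonal $\Delta_Y$.

**(C) The $\pi$–$\pi$ theorem** [Wa70, Theorem 3.3]. We need only the simply connected case.

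*Let $(A;\Lambda,A')$ be a finite Poincaré triad of dimension at least $6$, with $A$ and $\Lambda$ simply connected. Take a degree one normal map to it from a piecewise linear manifold triad which is a simple homotopy equivalence over $(A',\partial A')$. Then this map is normally bordant, relative to the part over $A'$, to a simple homotopy equivalence of triads.*

**Proofs of the three lemmas.**

*Proof of Lemma 2.* We build a homotopy model of a ball around the cone over $K$, divided into blocks, and then replace the blocks by balls.

Each $Z_\sigma$ is simply connected and has finitely generated total homology. So we may take $Z$ to be a strict diagram of finite complexes and cellular maps. Put
$$Q=\bigcup_{\tau\in K}[0,1]^\tau\subset\mathbb R^V,\qquad\Lambda=\Big(\coprod_{\tau\in K}[0,1]^\tau\times Z_\tau\Big)\Big/\sim.$$
Here, for $\sigma\subset\tau$, the subset $[0,1]^\sigma\times Z_\tau$ is glued to $[0,1]^\sigma\times Z_\sigma$ by the map of the diagram. Let $A$ be the mapping cylinder of the projection $\Lambda\to Q$.

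For a face $\sigma$, let $Q_\sigma\subset Q$ be given by $x_v=1$ for all $v\in\sigma$. Let $A_\sigma$ and $\Lambda_\sigma$ be the parts of $A$ and $\Lambda$ over $Q_\sigma$. Put
$$A'_\sigma=\bigcup_{\tau\supsetneq\sigma}A_\tau,\qquad\partial A_\sigma=\Lambda_\sigma\cup A'_\sigma.$$
The polyhedron $Q_\sigma$ is the cone over $Q'_\sigma=\bigcup_{\tau\supsetneq\sigma}Q_\tau$, and $Q'_\varnothing\cong K$. Hence $A_\sigma$ is contractible. Also $\Lambda_\sigma=\operatorname{hocolim}_{\tau\supset\sigma}Z_\tau\simeq Z_\sigma$.

We have $A_\sigma/\Lambda_\sigma\simeq\Sigma Z_\sigma$, naturally in $\sigma$. By (3), the homology of $(A_\sigma,\partial A_\sigma)$ is a single $\mathbb Z$ in degree $m+1-|\sigma|$. Moreover, the boundary homomorphism takes a generator for $\sigma$ to a generator for $\sigma\cup\{v\}$.

The inclusion $\Lambda_\sigma\cap A'_\sigma\subset A'_\sigma$ is $2$-connected, being a homotopy colimit of the maps $Z_\tau\to *$. So $\partial A_\sigma$ is simply connected. It is therefore homotopy equivalent to $S^{m-|\sigma|}$.

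Choose a homotopy equivalence $(D^{m+1},S^m)\to(A_\varnothing,\partial A_\varnothing)$. The space $A$ is a product in the coordinate $x_v$ near $x_v=1$, and in the cylinder coordinate near $\Lambda$. So we can make the map transverse to the intersections of the faces of $\partial A_\varnothing$. The preimages are piecewise linear manifolds $M_\sigma$ of dimension $m+1-|\sigma|$ with
$$\partial M_\sigma=L_\sigma\cup M'_\sigma,\qquad M'_\sigma=\bigcup_{\tau\supsetneq\sigma}M_\tau.$$
They inherit compatible framings from the ball. By the statement about generators, the maps
$$(M_\sigma;L_\sigma,M'_\sigma)\to(A_\sigma;\Lambda_\sigma,A'_\sigma)\tag{5}$$
are compatible normal maps of degree one.

We make them simple homotopy equivalences by descending induction on $|\sigma|$. Suppose this is done for all faces of larger cardinality. By gluing, $(M'_\sigma,\partial M'_\sigma)\to(A'_\sigma,\Lambda_\sigma\cap A'_\sigma)$ is a simple homotopy equivalence. So the latter pair satisfies Poincaré duality for the class induced from the homotopy sphere $\partial A_\sigma$. By the five lemma, the complementary pair $(\Lambda_\sigma,\Lambda_\sigma\cap A'_\sigma)$ satisfies duality with integer coefficients. This suffices, since $\Lambda_\sigma$ is simply connected.

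Thus the target of (5) is a Poincaré triad, of dimension at least $m-\dim K\ge6$, and (C) applies. Attach the resulting normal bordism, thickened in the collar directions, to the manifolds indexed by the proper subsets of $\sigma$. This preserves the compatible system of normal maps and does not change the faces already treated. The induction is complete.

Now each $M_\sigma$ is contractible, has simply connected boundary, and has dimension at least $6$. So it is a piecewise linear ball. By descending induction, extend the embedding $Q'_\sigma\subset M'_\sigma\subset\partial M_\sigma$ conically to $Q_\sigma\subset M_\sigma$. The interiors of the balls are disjoint, so the result is injective. Hence $K\cong Q'_\varnothing\subset\partial M_\varnothing\cong S^m$. ∎

*Proof of Lemma 3.* Let $OB$ be the cone of tuples $(x_1,\dots,x_p)\in(OK)^p$ whose coordinatewise minimum is zero. Its base $B$ is the $p$-fold deleted join of $K$, a finite free $C_p$-complex. The complex associated in this way to $K^{*N}$ is $B^{*N}$. Put $b=\dim B+1$.

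*Step 1: the $MU$-Euler class of $m\rho$ vanishes on $B/C_p$.* Let $t_i$ be the sum of the coordinates of $x_i$. The open subset of $B$ where the $t_i$ are not all equal maps equivariantly to $S(\rho)$. So the Euler class of $2\rho$ vanishes on it.

A neighbourhood of the remaining set maps equivariantly to $\widetilde K_p$ by $(x_i)\mapsto(x_i/t_i)$. The Euler class of $(m-2)\rho$ is divisible by $z^{(m-2)(p-1)/2}$, so it vanishes there, because $m-2>W(K)$. The product of the two classes therefore vanishes on $B/C_p$.

*Step 2: for large $N$ and $m'=mN+\lfloor\varepsilon N\rfloor$, the composition $B^{*N}_+\to S^0\to S^{m'\rho}$ is equivariantly stably null.* All sources here are free, so Borel and genuine equivariant maps are the same.

Let $I$ be the fibre of the unit $\mathbb S\to MU$. By Step 1, the map $B_+\to S^{m\rho}$ lifts to $S^{m\rho}\wedge I$. For a spectrum $E$ with a map to $\mathbb S$, put
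$$F_i(E)=\operatorname*{hocolim}_{J\subset\{1,\dots,N\},\ |J|\ge i}E^{\wedge J}.$$
Then $F_0(E)=\mathbb S$. Also $F_i(B_+)\simeq(G_i)_+$ for $i\ge1$, where $G_i\subset B^{*N}$ is the open set of points with at least $i$ nonzero join coordinates. The $N$-th smash power of the lift factors $(G_i)_+\to S^{mN\rho}$ through $S^{mN\rho}\wedge F_i(I)$.

Each map $F_{i+1}(I)\to F_i(I)$ is null after smashing with $MU$. Indeed, $MU\wedge I\to MU$ is null as a map of $MU$-modules. So the cube $J\mapsto MU\wedge I^{\wedge J}$ splits into cubes concentrated at single vertices $J_0$. For such a cube the $i$-th colimit is zero if $|J_0|<i$. Otherwise it is the value at $J_0$ smashed with the unreduced suspension of the nerve of $\{J\subsetneq J_0:|J|\ge i\}$. This suspension is a wedge of spheres of dimension $|J_0|-i$. So the map from the $(i+1)$-st colimit to the $i$-th is null.

Thus the class of $(G_i)_+\to S^{mN\rho}$ has $MU$-Adams filtration at least $i$ in $\pi_0X$, where $X$ is the spectrum of such equivariant maps. The space $G_i$ is equivalent to a finite free complex of dimension less than $bN$, so $\Sigma^{bN}X$ is connective. Take $i=\lfloor\varepsilon N/b\rfloor$. By (A), the class vanishes $p$-locally for large $N$. It also vanishes after inverting $p$, because $\rho$ has positive dimension. Hence it is zero.

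The complement of $G_i$ in $B^{*N}$ is a subcomplex of dimension less than $ib\le\lfloor\varepsilon N\rfloor$. So $S^0\to S^{\lfloor\varepsilon N\rfloor\rho}$ is null on a regular neighbourhood of it. The product of the two classes vanishes on all of $B^{*N}$.

*Step 3: construction of the $p$-diagonal.* By (2), we may rename $K^{*N}$ as $K$ and $m'$ as $m$. The cofibre of $B_+\to S^0$ is $(OB)^+$. So Step 2 gives an equivariant stable map $(OB)^+\to S^{m\rho}$ which is the identity of $S^0$ on geometric fixed points.

For $x=(x_1,\dots,x_p)\in(OK)^p$, let $\mu\in OK$ be its coordinatewise minimum. The map
$$x\mapsto\big(\mu,\,(x_1-\mu,\dots,x_p-\mu)\big)$$
is a closed equivariant embedding $(OK)^p\to OK\times OB$. The preimage of $U_\sigma\times OB$ is exactly $U_\sigma^p$. We obtain maps
$$(U_\sigma^+)^{\wedge p}\to U_\sigma^+\wedge(OB)^+\to U_\sigma^+\wedge S^{m\rho}.$$
They are natural in $\sigma$ and are the identity on geometric fixed points. Dualize them and smash with $S^{m+m\rho}=(S^m)^{\wedge p}$. The result is a $p$-diagonal of $T^m(K)$. ∎

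*Proof of Lemma 4.* Put $R=\lfloor d/k\rfloor$. Call $\Sigma^jT^{\boxtimes N}$ a *multiple* of $T$ with *excess* $j/N$. It has $p$-diagonals for all $p\le R$. Its type is $(Nk+j,Nd+j)$, and $(Nd+j)/(Nk+j)\le d/k$. A multiple of a multiple is a multiple, with excess at most the sum of the two excesses. So we may replace $T$ a bounded number of times by a multiple of arbitrarily small excess.

*Step 1: if $2\le r\le R$ and $T$ has an $(r-1)$-section, then there is $c$ such that $\Sigma^cT^{\boxtimes N}$ has an $r$-section for every $N$.*

Let $s$ be the given section, and let $t:T\to(T^{\wedge r})^{t\Sigma_r}$ be its image under the bottom arrow of (4). Choose $c\ge1$ so large that $2(k+c)>d+c+1$ and $\Sigma^cT\simeq\Sigma^\infty Y$ for a diagram of spaces $Y$. The latter is possible by the Freudenthal theorem, applied cell by cell.

By the inequality, $\Sigma^cT$ has only one $(r-1)$-section and only one $p$-diagonal up to homotopy. They are therefore the canonical ones of $\Sigma^\infty Y$. Writing $\Delta$ for the $r$-fold diagonal of $S^c$, we conclude that
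$$\Delta\boxtimes t=\Delta_Y\tag{6}$$
as maps to the Tate construction.

Let $G$ be a Sylow $p$-subgroup of $\Sigma_r$, where $p\le r$. We claim that there is a map $\beta:T\to(T^{\wedge r})^{hG}$ such that
$$\Delta\boxtimes(t-\beta)=0\tag{7}$$
as a map to the Tate construction for $G$.

If $G$ is not transitive, then $\Delta$ is $G$-equivariantly null, and we take $\beta=0$. Otherwise $r=p^l$ and $G$ is the $l$-fold wreath power of $C_p$. Let $\beta_1$ be the $p$-diagonal of $T$, put $\beta_{i+1}=\beta_i^{\wedge p}\circ\beta_1$, and take $\beta=\beta_l$. Then $\Delta\boxtimes\beta$ is the same iterate of the $p$-diagonal of $\Sigma^cT$. By uniqueness of that $p$-diagonal, it equals $\Delta_Y$. So (7) follows from (6).

Now apply (7) to each term of
$$t^{\boxtimes N}-\beta^{\boxtimes N}=\sum_{i=0}^{N-1}t^{\boxtimes i}\boxtimes(t-\beta)\boxtimes\beta^{\boxtimes(N-1-i)}.$$
We see that $\Delta\boxtimes t^{\boxtimes N}$ restricts on $G$ to $\Delta\boxtimes\beta^{\boxtimes N}$. So this restriction lifts to the homotopy fixed points of $G$.

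By the transfer, $[\Sigma_r/G]\cdot(\Delta\boxtimes t^{\boxtimes N})$ lifts to the homotopy fixed points of $\Sigma_r$. Here $[\Sigma_r/G]\in\pi_0\mathbb S^{h\Sigma_r}$ is the transfer of $1$. The indices of the Sylow subgroups have greatest common divisor $1$. So some integer combination of the classes $[\Sigma_r/G]$ has underlying degree $1$, and hence is a unit. Therefore $\Delta\boxtimes t^{\boxtimes N}$ itself lifts.

This class is the image of the product of $s^{\boxtimes N}$ with the canonical section of $S^c$. By (4), that product lifts to an $r$-section.

*Step 2: we may assume that $T$ is a retract of a suspension diagram.* Every diagram has a $1$-section. Apply Step 1 for $r=2,\dots,R$, each time with $N$ much larger than $c$. So we may assume that $T$ has an $R$-section. Since $(R+1)k>d$, it lifts by (B) to a section of $\Sigma^\infty\Omega^\infty T\to T$.

As $T$ is finite, this section factors through $\Sigma^\infty Z_0$ for some finite diagram of pointed spaces $Z_0$ mapping to $\Omega^\infty T$. Thus $T$ is the telescope of an idempotent $f$ of $\Sigma^\infty Z_0$.

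*Step 3: desuspension.* Since $Z_0$ is finite, $f$ is represented for some $j\ge2$ by a map of diagrams of spaces
$$g:S^j\wedge Z_0\to S^j\wedge Z_0.$$
Let $g_i$ be the self-map of $S^j\wedge Z_0^{\boxtimes N}$ which applies $g$ to the sphere and the $i$-th factor. All $N$ maps use the same sphere, so $j$ does not depend on $N$. Stably, $g_i$ is $f$ on the $i$-th factor and the identity on the others. Hence $g_1\circ\dots\circ g_N$ represents $\Sigma^jf^{\boxtimes N}$.

Let $Z$ be the telescope of this composition. It is a diagram of simply connected pointed spaces, and $\Sigma^\infty Z\simeq\Sigma^jT^{\boxtimes N}$. The excess $j/N$ tends to zero. This proves Lemma 4, and with it Theorem 1. ∎
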